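\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dicut}{\textup{\textsc{Max-DiCut}}}
\newcommand{\ksat}{\textup{\textsc{Max-$k$SAT}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Tr}{Tr}

\title{Exponential Quantum Space Advantage in Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum streaming algorithms approximate \dicut{} and \ksat{} in exponentially less space than any classical algorithm. The known algorithms, however, measure their memory as each constraint arrives and do not support deletions. We show that the advantage persists in the turnstile model. One pass and $O(\log^4 n)$ qubits suffice for a $0.485$-approximation to \dicut{} and a $0.7428$-approximation to \ksat{}, while classical algorithms need $\Omega(\sqrt n)$ bits. On insertion-only streams our space is $O(\log^3 n)$, improving the previous $O(\log^5 n)$. The same technique determines the cost of loading a streamed vector $x$ into a quantum state: $\Theta(\log^2 n)$ qubits are necessary and sufficient to prepare $\sum_j x_j\ket j/\|x\|_2$ with inverse-polynomial error. All of our algorithms have $\polylog(n)$ worst-case update time.
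\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once and keeps only a small summary of it. This is one of the few settings in which a quantum computer is provably, and exponentially, more efficient than a classical one. The resource saved is memory, which is also the resource that quantum hardware most lacks.

Much of classical streaming theory is set in the \emph{turnstile model}. There the input is a vector $x$ that starts at zero and receives signed updates $x_j\gets x_j+\Delta$. The vector may list the edge weights of a changing graph, or the difference between two datasets. Most of the stream may cancel, and the guarantee must be relative to what remains. Classically this is achieved by linear sketches, whose state depends only on the final vector. We ask whether quantum space advantages for natural problems can be obtained under the same conditions.

\paragraph{Previous work.}
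The first exponential separations in streaming were for problems designed for that purpose~\cite{LG06,GKKRW07}. Jain and Nayak~\cite{JN14} asked for a natural example, and Kallaugher~\cite{Kal21} gave a polynomial advantage for counting triangles. Kallaugher, Parekh, and Voronova~\cite{KPV24} then obtained an exponential advantage: a $0.4844$-approximation to the value of \dicut{} with $O(\log^5 n)$ qubits. Their algorithm estimates the \emph{snapshot} of Saxena, Singer, Sudan, and Velusamy~\cite{SSSV23}, which is the joint distribution of the biases of the endpoints of a random edge. Wang and Yang~\cite{WY26} extended the method to \ksat{} with ratio $0.7426$, and Lee and Le Gall~\cite{LL26} raised this to $0.7428$, both with $O(\log^5 n)$ qubits. Classically, any constant ratio above $4/9$ for \dicut{}, or above $1/\sqrt2$ for \ksat{}, requires $\Omega(\sqrt n)$ bits even without deletions~\cite{CGV20}.

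A second line of work assumes that the data arrive at random~\cite{ZZN26,BDJ26}. In particular, Zhao et al.~\cite{ZZN26} use $\tilde O(n)$ random samples of the entries of $x\in\mathbb R^n$, and polylogarithmically many qubits, to prepare its \emph{amplitude encoding}
\[\ket x=\frac1{\|x\|_2}\sum_{j=1}^n x_j\ket j.\]
This state is the standard input to quantum algorithms for linear algebra.

\paragraph{Deletions.}
The algorithms of~\cite{KPV24,WY26,LL26} rest on the quantum pair sketch~\cite{KPV25}. Each arriving constraint triggers a destructive measurement, and each copy of the state yields at most one sampled constraint. A constraint that is later deleted may therefore already have consumed the state. If only a polynomially small fraction of the insertions survive, almost every sample is wasted. This leaves two questions open. Does an exponential advantage for a natural problem survive deletions? And how much memory is needed to prepare $\ket x$ from a worst-case turnstile stream?

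\paragraph{Our contributions.}
We answer both questions. Throughout, space includes all qubits, classical bits and random seeds. A $\rho$-approximation is a number in $[\rho\cdot\OPT,\OPT]$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and let $\delta\in(0,1/2]$. Consider a turnstile stream of updates to the constraint weights of an instance on $n$ variables, with nonnegative final weights. There are one-pass quantum algorithms that, with probability at least $1-\delta$, output a $0.485$-approximation for \dicut{} and a $0.7428$-approximation for \ksat{}. They use $O(\log^4 n\log\frac1\delta)$ space and $\polylog(n)\log\frac1\delta$ time per update. On insertion-only streams, $O(\log^3 n\log\frac1\delta)$ space suffices.
\end{theorem}

With~\cite{CGV20}, this gives what is to our knowledge the first exponential quantum space advantage for a natural problem in one-pass turnstile streams. The two ratios come from the rounding schemes of~\cite{HSV24} and~\cite{LL26}, which we use as black boxes. Our contribution is the sketch that evaluates them. The hidden constants are large, and we do not claim that the exponents $4$ and $3$ are optimal. For state preparation our bound is tight.

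\begin{theorem}\label{thm:state}
Fix $c>0$, and let $1\le q\le\sqrt n$ and $\delta\in(0,1/2]$. There is a one-pass quantum algorithm that, on any turnstile stream defining a nonzero $x\in\mathbb Z^n$, reports failure with probability at most $\delta$. Conditioned on not failing, its output is within trace distance $n^{-c}$ of $\ket x^{\otimes q}$. It uses $O((q+\log\frac1\delta)\log^2 n)$ space, and $(q+\log\frac1\delta)\polylog(n)$ time per update and for decoding.

Conversely, $\Omega(q\log^2 n)$ space is necessary, even for failure probability $1/2$ and trace distance $1/10$.
\end{theorem}

\section{Motivation and Applications}

\paragraph{Loading data without storing it.}
Theorem~\ref{thm:state} produces amplitude encodings with no quantum random access memory and no assumption on the order of the data. For example, let $A$ be a symmetric matrix with $\|A\|\le1$ that is revealed only after the stream. Measuring $A$ on $O(\eps^{-2})$ copies of $\ket x$ estimates $x^\top Ax/\|x\|_2^2$ to within $\eps$. The summary kept during the stream thus has $O(\eps^{-2}\log^2 n)$ qubits. For small constant $\eps$, a classical summary needs $\Omega(\sqrt n)$ bits even when $A$ is a signed matching~\cite{GKKRW07}.

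\paragraph{Perfect sampling.}
Measuring $\ket x$ in the standard basis returns $j$ with probability $x_j^2/\|x\|_2^2$. Theorem~\ref{thm:state} therefore gives a perfect $L_2$ sampler in $O(\log^2 n)$ space. The classical perfect samplers use $\tilde O(\log^3 n)$ bits~\cite{JW18,WZ26}.

\paragraph{Distributed data.}
Our turnstile algorithms store only linear counters, seeds, and states of the form $2^{-b/2}\sum_\omega e^{\ii\langle\theta(\omega),x\rangle}\ket\omega$. Such states can be merged by the cat-state technique of~\cite{BDHT99}. Suppose that $x$ is a sum of vectors held by several parties, who share the seed and the state $2^{-b/2}\sum_\omega\ket\omega\cdots\ket\omega$ with a referee. Each party applies its own phases, measures in the Hadamard basis, and sends the $b$ outcomes. The referee then holds the required state up to known signs. Hence, with prior entanglement, one \emph{classical} message of $O(\log^4 n)$ bits per party gives the approximations in Theorem~\ref{thm:main}.

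\section{Algorithmic and Technical Overview}

\paragraph{Linear phases.}
We make no measurement until the stream ends. Each register starts in the uniform superposition $\ket+$, and an update $(j,\Delta)$ multiplies the basis state $\ket\omega$ by $e^{\ii\Delta\theta(\omega,j)}$. A deletion then undoes the corresponding insertion. Accumulating data in phases is also the mechanism of~\cite{ZZN26}. The difficulty is to extract something useful from a single such accumulation. For small angles the state is nearly linear in $x$, but shrinking the nonlinear terms also shrinks the probability of seeing anything. The space would then grow polynomially with the inverse error.

\paragraph{One site per coordinate.}
Ignore space for the moment, and give each coordinate its own register, which we call a \emph{site}. The state of site $j$ is $\alpha_j\ket++\psi_j^\perp$, where $\psi_j^\perp$ is orthogonal to $\ket+$. Projecting the product state onto the event that exactly one site has left $\ket+$ gives
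\begin{equation}\label{eq:one}
\sum_j\Big(\prod_{j'\ne j}\alpha_{j'}\Big)\ket j\otimes\psi_j^\perp.
\end{equation}
This resembles the single-photon component of a coherent state~\cite{AL14}. If the angles at each site follow a Laplace distribution of scale $t$, then one fixed component of $\psi_j^\perp$ is exactly $\ii tx_j\alpha_j$. That component of~\eqref{eq:one} is a multiple of $\ket x$ for every $t$, and it has constant norm when $t\|x\|_2\approx1$.

\paragraph{Compression.}
Our main tool, Theorem~\ref{thm:compress}, produces~\eqref{eq:one} from only $O(\log n)$ qubits, whatever the sites are. Each amplitude of~\eqref{eq:one} is the expectation of a product with one factor per site, so it is preserved by a pseudorandom generator. Derandomizing sketches with Nisan's generator goes back to Indyk~\cite{Ind06}, and treating a characteristic function as a product test is a technique used for classical sampling in~\cite{WZ26}. We keep the long seed classical and put only a short index in superposition. We also add a pairwise independent shift in superposition. A Fourier transform of this shift reveals the name of the site, in the manner of Bernstein and Vazirani~\cite{BV97}.

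\paragraph{From states to cuts.}
For \dicut{} we need sums of the form $\sum_{(u,v)}w_{uv}f(p_u)g(p_v)$, where $p_u$ is the outgoing fraction of the weight at $u$. As in the hidden matching protocol~\cite{BJK04,GKKRW07} and in~\cite{KPV24}, we obtain them by interfering the two ends of an edge. The new step is to build the interfering states from linear phases. A compressed register is again a phase register, so it can serve as a site in a second compression. Figure~\ref{fig:pipeline} shows the construction, and Table~\ref{tab:compare} compares the result with prior work.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Estimating a snapshot under deletions}
\begin{enumerate}
\item \textbf{Edges.} Cauchy phases turn a weight $w$ into $e^{-sw}\sum_{h=1}^w\ket h$, up to scaling.
\item \textbf{Neighborhoods.} Compress the edges at each vertex. The factors $e^{-sw}$ multiply to an exponential of its out-degree and in-degree.
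\item \textbf{Labels.} Combine these exponentials to approximate $f(p_u)$ at one degree scale.
\item \textbf{Vertices.} Compress over all vertices, and sum over the degree scales.
\item \textbf{Interference.} Erase the vertex name and interfere the two ends of each edge.
\end{enumerate}
\end{minipage}}
\caption{The nested construction. The whole pipeline occupies one register of $O(\log n)$ qubits.}
\label{fig:pipeline}
\end{figure}

\begin{table}[htb]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
Problem & Algorithm & Ratio & Insertion-only & Turnstile\\
\midrule
\dicut & \cite{KPV24} & $0.4844$ & $O(\log^5 n)$ & not supported\\
 & Theorem~\ref{thm:main} & $0.485$ & $O(\log^3 n)$ & $O(\log^4 n)$\\
\ksat & \cite{WY26,LL26} & $0.7428$ & $O(\log^5 n)$ & not supported\\
 & Theorem~\ref{thm:main} & $0.7428$ & $O(\log^3 n)$ & $O(\log^4 n)$\\
\bottomrule
\end{tabular}
\caption{Quantum space at constant failure probability. Each row needs $\Omega(\sqrt n)$ classical bits.}
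\label{tab:compare}
\end{table}

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$. Norms are Euclidean unless stated otherwise, $\log$ has base $2$, and $n$ is sufficiently large.

\subsection{The Streaming Model}
The input is a sequence of $\poly(n)$ updates $(j,\Delta)$ to a vector of dimension $\poly(n)$. Each $\Delta$ is an integer of magnitude $\poly(n)$. These polynomials are known, and the stream is fixed in advance.

We use Toffoli gates and one-qubit gates specified to $O(\log n)$ bits. Compiling such a gate into a fixed universal set takes $\polylog(n)$ time and $O(\log n)$ space~\cite{vMW12}. Our basic procedures apply $\poly(n)$ gates in total, so finite precision changes their output by an arbitrarily small inverse polynomial. We ignore this error below.

\subsection{Explicit Functions and Decoders}
A function of $O(\log n)$ input bits is \emph{explicit} if, for each constant $c$, it can be evaluated to within $n^{-c}$ in $\polylog(n)$ time and $O(\log n)$ work space, given read-only access to a classical seed. This covers the elementary functions used below. It also covers arithmetic in $\F_{2^b}$ for $b=O(\log n)$. We always round such a degree $b$ up to the form $2\cdot3^j$, for which $X^b+X^{b/2}+1$ is irreducible. By Bennett's theorem~\cite{Ben89}, an explicit function can be computed and uncomputed in superposition with $\polylog(n)$ gates and $O(\log n\log\log n)$ scratch qubits.

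A \emph{decoder} runs a uniform circuit of $\polylog(n)$ gates on $O(\log^2 n)$ qubits, including ancillas. It then measures everything outside an output register of $O(\log n)$ qubits, and accepts if all outcomes are zero. It is described by a linear map $K$ with $\|K\|\le1$: on a unit vector $\psi$ it accepts with probability $\|K\psi\|^2$ and leaves $K\psi/\|K\psi\|$. We compose decoders from the following operations:
\begin{itemize}
\item relabeling basis states by an explicit bijection with an explicit inverse;
\item Fourier transforms, and projecting a register onto $\ket0$ or $\ket+$;
\item \emph{damping}, the map $\ket a\mapsto c(a)\ket a$ for an explicit complex function with $|c(a)|\le1$.
\end{itemize}
Damping is implemented by a controlled rotation of an ancilla. Registers are updated and decoded one at a time, so they share their scratch space.

For $a\in\F_{2^b}$ let $\chi_a(\omega)=(-1)^{\Tr(a\omega)}$. The Fourier transform over $\F_{2^b}$ is the self-inverse map $\ket\omega\mapsto2^{-b/2}\sum_a\chi_a(\omega)\ket a$. It consists of Hadamard gates and an invertible $\F_2$-linear map.

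\subsection{Pseudorandomness}
\begin{theorem}[Nisan~\cite{Nis92}]\label{thm:nisan}
There is a constant $C$ such that the following holds whenever $\ell\ge C\log(2^bUB/\eps)$. Let $d=2\lceil\log U\rceil+1$. There is a map $G:\F_{2^\ell}^{\,d}\to(\{0,1\}^b)^U$ such that every read-once branching program of width $B$, reading one block per step, has final states within total variation distance $\eps$ on $G(s)$ for uniform $s$ and on uniform input. The block $G_u(s)$ is obtained by applying at most $\lceil\log U\rceil$ affine maps to the first entry of $s$ and truncating. These maps are selected by the bits of $u$, and their coefficients are entries of $s$.
\end{theorem}

\subsection{Constraint Satisfaction}
Fix a finite list of predicates of arity at most $k$. A \emph{constraint} $e$ applies one of them to a tuple of distinct variables from $[n]$. Its final weight is an integer $w_e\ge0$, and $m=\sum_ew_e$. For \dicut{} there is one predicate, and constraints are directed edges. For \ksat{} there is one predicate for each clause length and sign pattern. Repeated literals can be removed on arrival, and tautologies can be counted separately. In both problems $m/4\le\OPT\le m$.

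An \emph{occurrence} $o=(e,j)$ is a position in a constraint. It has weight $w_o=w_e$, a variable $\var(o)$, and a \emph{type} $\tau(o)\in[T]$ consisting of the predicate and the position. Here $T$ is a constant. Let $d_{u,\tau}$ be the total weight of the occurrences of type $\tau$ at variable $u$, and let $d_u=\sum_\tau d_{u,\tau}$. Then $d_u\le m$ and $\sum_ud_u\le km$. If $d_u>0$, the \emph{profile} of $u$ is the point $p_u=(d_{u,\tau}/d_u)_\tau$ of the probability simplex $\Sigma\subset\mathbb R^T$. For \dicut{} we identify $p_u$ with the outgoing fraction of the weight at $u$.

We need two rounding results. The first concerns the oblivious algorithms of Feige and Jozeph~\cite{FJ15}.

\begin{theorem}[Hwang, Singer, and Velusamy~\cite{HSV24}]\label{thm:hsv}
There is a piecewise continuous $S:[0,1]\to[0,1]$ such that every loopless directed graph with nonnegative real weights satisfies
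\[\sum_{(u,v)}w_{uv}\,S(p_u)\big(1-S(p_v)\big)\ge0.4853\cdot\OPT.\]
\end{theorem}

Call a clause \emph{short} if it has at most five literals. Given positive numbers $\lambda_1,\dots,\lambda_5$, the \emph{bias} of a variable is the weighted average of the signs $\pm1$ of its occurrences in short clauses, where an occurrence in a clause of length $r$ has weight $\lambda_r$. The bias is zero if there are no such occurrences.

\begin{theorem}[{Lee and Le Gall~\cite[Lemma 6.3]{LL26}}]\label{thm:ll}
There are positive constants $\lambda_1,\dots,\lambda_5,\sigma,C_0$, a partition of $[-1,1]$ into finitely many intervals, and a scoring rule with the following properties. Suppose each variable is assigned an interval. Every clause that is not short scores $3/4$. The score of a short clause is a sum of boundedly many terms, determined by its length and signs, each depending on the intervals of at most two of its variables. If the bias of every variable is within $\gamma$ of its interval, then the total score of any multiset of $m$ clauses lies in
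\[\big[\,0.7428\cdot\OPT+(\sigma-C_0\gamma)m,\ \OPT\,\big].\]
\end{theorem}

\section{Compressing a Product of Phase Registers}\label{sec:compress}
This section develops the rules by which we build registers. We track two quantities for each register: its overlap with its initial state, and the output of its decoder.

\subsection{Phase Registers and Realizable Pairs}
\begin{definition}[Phase register]
A phase register on $b=O(\log n)$ qubits is given by an explicit real function $\theta(\omega,j)$, where $\omega\in\{0,1\}^b$ and $j$ is a coordinate. It starts in $\ket+$, and the update $(j,\Delta)$ applies $\ket\omega\mapsto e^{\ii\Delta\theta(\omega,j)}\ket\omega$. Its final state is
\[\psi_x=2^{-b/2}\sum_\omega\psi_x(\omega)\ket\omega,\qquad\text{where}\quad\psi_x(\omega)=\exp\Big(\ii\sum_jx_j\theta(\omega,j)\Big).\]
\end{definition}
An update takes $\polylog(n)$ time, and $\psi_0=\ket+$. In the next definition, $x$ ranges over a set of admissible final vectors that contains $0$. Intermediate vectors need not be admissible.

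\begin{definition}[Realizable pair]
Let $\alpha(x)\in[0,1]$, and let $\phi(x)$ be a vector with $\phi(0)=0$. The pair $(\alpha,\phi)$ is \emph{realizable} if for every $\nu=1/\poly(n)$ there are a phase register and a decoder $K$, both depending on a random seed of $O(\log^2 n)$ bits, such that for each admissible $x$, with probability at least $1-\nu$,
\[|\langle+|\psi_x\rangle-\alpha(x)|\le\nu\qquad\text{and}\qquad\|K\psi_x-\phi(x)\|\le\nu.\]
We call $\alpha$ the \emph{overlap} and $\phi$ the \emph{output}.
\end{definition}
A family of $\poly(n)$ pairs indexed by $u$ is \emph{uniformly realizable} if one seed, one explicit function $\theta(u,\omega,j)$ and one controlled decoder $\sum_u\ket u\langle u\rvert\otimes K_u$ serve for all $u$. Every construction below is uniform in its parameters in this sense, so the parameters may be held in superposition. We can always pad a register with unused qubits, which the decoder projects onto $\ket+$.

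\begin{lemma}[Closure rules]\label{lem:rules}
Let $(\alpha,\phi)$ be realizable.
\begin{enumerate}
\item \emph{(Post-processing.)} For any decoder $K'$, the pair $(\alpha,K'\phi)$ is realizable.
\item \emph{(Dilution.)} For $\lambda=2^{-h}$ with an integer $0\le h=O(\log n)$, the pair $(1-\lambda+\lambda\alpha,\sqrt\lambda\,\phi)$ is realizable.
\item \emph{(Mixing.)} Let $H\le\poly(n)$ be a power of two, let $(\alpha_a,\phi_a)_{a\in[H]}$ be uniformly realizable, and let $c_a$ be explicit with $|c_a|\le1$. Then $(\frac1H\sum_a\alpha_a,\frac1H\sum_ac_a\phi_a)$ is realizable.
\end{enumerate}
\end{lemma}
\begin{proof}
The first rule holds because $\|K'\|\le1$.

For dilution, add $h$ qubits in the state $\ket+$ and apply the phases only when all of them are zero. The overlap becomes $1-\lambda+\lambda\langle+|\psi_x\rangle$. Projecting the new qubits onto $\ket0$ leaves $\sqrt\lambda\,\psi_x$, to which we apply $K$. Padding makes this uniform in $h$.

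For mixing, add a register for $a$ and apply the phases of the $a$-th member controlled on it. The state is $H^{-1/2}\sum_a\ket a\otimes\psi_{a,x}$, and its overlap is the average of the overlaps. Apply the controlled decoder, damp by $c_a$, and project $a$ onto $\ket+$. This leaves $H^{-1}\sum_ac_aK_a\psi_{a,x}$. A union bound over $a$ completes the proof.
\end{proof}

\subsection{Derandomization}
A \emph{product test} on $(\{0,1\}^b)^U$ is a function $\prod_uf_u(\omega_u)$ in which every factor has modulus one. Nisan's generator fools product tests, but its seed is too long to hold in superposition. We therefore subsample its seeds, as in Newman's theorem~\cite{New91}, with a pairwise independent sampler~\cite{CG89}.

\begin{lemma}[A short index for product tests]\label{lem:prg}
Let $U,1/\eps\le\poly(n)$ and $b=O(\log n)$. There are $\ell=O(\log n)$ and an explicit function $(u,y)\mapsto g_u(y)\in\{0,1\}^b$ on $[U]\times\F_{2^\ell}$, depending on a seed of $O(\log^2 n)$ bits, such that every average $F$ of product tests satisfies
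\[\E_{\mathrm{seed}}\big|\E_yF(g_1(y),\dots,g_U(y))-\E_\omega F(\omega)\big|^2\le\eps.\]
\end{lemma}
\begin{proof}
Round each factor of a product test to the nearest $B$-th root of unity. This changes the product by at most $\pi U/B$. The rounded product is computed by a branching program of width $B$. By Theorem~\ref{thm:nisan} with error $\eps'$, and by averaging,
\[|\E_sF(G(s))-\E_\omega F(\omega)|\le2\pi U/B+2\eps'.\]
Choose $B$ and $1/\eps'$ polynomially large so that the square of this bound is at most $\eps/2$. Increase $\ell$ if necessary so that $2^{-\ell}\le\eps/2$.

The seed is a uniform pair $A,A'\in\F_{2^\ell}^{\,d}$, and $g_u(y)=G_u(yA+A')$. The vectors $yA+A'$ are uniform and pairwise independent. Since $|F|\le1$, the average over $y$ has mean $\E_sF(G(s))$ and variance at most $2^{-\ell}$. Adding the squared bias gives the bound. Finally, $g$ is explicit because each entry of $yA+A'$ can be recomputed when it is needed.
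\end{proof}

\subsection{The Compression Theorem}
\begin{theorem}[Compression]\label{thm:compress}
Let an explicit map $j\mapsto u(j)$ partition the coordinates into $U\le\poly(n)$ blocks. Let $(\alpha_u,\phi_u)_{u\in[U]}$ be uniformly realizable, where the $u$-th register reads only block $u$. Then the following pair is realizable:
\[\Big(\prod_u\alpha_u,\ \ \sum_u\Big(\prod_{u'\ne u}\alpha_{u'}\Big)\ket u\otimes\phi_u\Big).\]
\end{theorem}

\begin{algorithm}[htb]
\caption{The compressed register}\label{alg:compress}
\begin{algorithmic}[1]
\Statex \textbf{Memory:} $\ket{y,r_0,r_1}$ with $y\in\F_{2^\ell}$ and $r_0,r_1\in\F_{2^b}$, initially in uniform superposition.
\Statex \textbf{Update $(j,\Delta)$:} for $u=u(j)$, apply the phase $e^{\ii\Delta\theta(u,\omega_u,j)}$, where $\omega_u=g_u(y)+r_0+r_1u$.
\Statex \textbf{Decoding:}
\State Fourier transform $r_0$ and $r_1$. Call the new contents $a$ and $a'$.
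\State Reject if $a=0$. Replace $a'$ by $u=a'/a$, and reject if $u\notin[U]$.
\State Multiply by $\chi_a(g_u(y))$, and project $y$ onto $\ket+$.
\State Fourier transform $a$.
\State Apply $K_u$ to the resulting register, controlled on $u$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Let $\nu$ be a small inverse polynomial. Realize the sites with error $\nu$ on $b$ qubits each, padded so that $[U]$ can be identified with a subset of $\F_{2^b}$. Let $\psi_u$ be the final state of site $u$, and put
\[\widehat\psi_u(a)=\E_\omega[\chi_a(\omega)\psi_u(\omega)],\qquad\beta_u=\widehat\psi_u(0)=\langle+|\psi_u\rangle.\]
Apply the definition of realizability to the actual input and to the zero input. With probability at least $1-2U\nu$, every $u$ satisfies
\begin{equation}\label{eq:sites}
|\beta_u-\alpha_u|\le\nu,\qquad\|K_u\psi_u-\phi_u\|\le\nu,\qquad\|K_u\ket+\|\le\nu.
\end{equation}
Fix such a seed for the sites. Draw $g$ independently from Lemma~\ref{lem:prg} with $\eps=\nu^3/(2^bU)$, and run Algorithm~\ref{alg:compress}. This is a phase register on $\ell+2b=O(\log n)$ qubits. Its final state $\Psi$ has phases $\Psi(y,r_0,r_1)=\prod_u\psi_u(\omega_u)$.

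For $u\in[U]$ and $a\in\F_{2^b}$, define
\[B_{u,a}=\E_{y,r_0,r_1}\Big[\chi_a(\omega_u)\prod_{u'}\psi_{u'}(\omega_{u'})\Big].\]
Note that $B_{u,0}=\langle+|\Psi\rangle$. For $a\ne0$, the amplitude of $\ket{u,a}$ after step 3 is
\[\E_{y,r_0,r_1}\big[\chi_a(g_u(y))\,\chi_a(r_0)\,\chi_{au}(r_1)\,\Psi(y,r_0,r_1)\big]=B_{u,a},\]
because $\chi_{au}(r_1)=\chi_a(r_1u)$.

For fixed $r_0,r_1$, the quantity averaged in $B_{u,a}$ is a product test of $(g_{u'}(y))_{u'}$. If these arguments were independent and uniform, so would be the $\omega_{u'}$, and the expectation would be $\widehat\psi_u(a)\prod_{u'\ne u}\beta_{u'}$. Lemma~\ref{lem:prg} and Markov's inequality show that, with probability at least $1-\nu$,
\begin{equation}\label{eq:amplitudes}
\sum_{u,a}\Big|B_{u,a}-\widehat\psi_u(a)\prod_{u'\ne u}\beta_{u'}\Big|^2\le\nu^2.
\end{equation}

Assume~\eqref{eq:amplitudes}. The terms with $a=0$ show that $\langle+|\Psi\rangle$ is within $\nu$ of $\prod_u\beta_u$. The Fourier transform sends $\sum_{a\ne0}\widehat\psi_u(a)\ket a$ to $\psi_u-\beta_u\ket+$. Hence the vector after step 5 is within $\nu$ of
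\[\sum_u\Big(\prod_{u'\ne u}\beta_{u'}\Big)\ket u\otimes K_u\big(\psi_u-\beta_u\ket+\big).\]
By~\eqref{eq:sites}, the last factor is within $2\nu$ of $\phi_u$. All $\alpha_u$ and $\beta_u$ have modulus at most one, so replacing each $\beta_{u'}$ by $\alpha_{u'}$ changes a product by at most $U\nu$. The total error is $O(U^2\nu)$ and the failure probability is $O(U\nu)$. Both can be made smaller than any given inverse polynomial.
\end{proof}

Each rule in this section enlarges the register and the seed by at most a constant factor. We will nest the rules only to constant depth.

\section{Preparing the Amplitude Encoding}
We now prove Theorem~\ref{thm:state}. The upper bound needs a site whose output divided by its overlap is exactly linear in its input. The Laplace distribution provides one. This is an instance of Stein's integration by parts identity, since the logarithmic derivative of the Laplace density is a sign.

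\subsection{Laplace Phases}
\begin{lemma}[Linear site]\label{lem:laplace}
For a single integer coordinate $z$ and an explicit $t\in(0,1]$, the pair $\big(\frac1{1+t^2z^2},\frac{tz}{1+t^2z^2}\big)$ is realizable. Its output is a scalar.
\end{lemma}
\begin{proof}
Let $Q$ be a power of two. Take $\omega=(\varsigma,a)\in\{\pm1\}\times[Q]$ and $\theta(\omega)=t\varsigma\ln(Q/a)$. The decoder multiplies by $-\ii\varsigma$ and projects onto $\ket+$. With $Y=\ln(Q/a)$ for uniform $a$, the overlap is $\E\cos(tzY)$ and the output is $\E\sin(tzY)$.

Let $V$ be uniform on $(0,1]$ and couple $a=\lceil QV\rceil$. Then $Y'=\ln(1/V)$ is a standard exponential variable, $Y'\ge Y$, and
\[\E[Y'-Y]=1-\ln Q+\frac{\ln Q!}{Q}\le\frac{1+\ln Q}{Q}.\]
Thus $\E e^{\ii tzY}$ is within $|z|(1+\ln Q)/Q$ of $\E e^{\ii tzY'}=(1+\ii tz)/(1+t^2z^2)$. Take $Q$ to be a sufficiently large polynomial in $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:state}]
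Apply Theorem~\ref{thm:compress} with one linear site per coordinate. The output is
\[\phi_t=t\prod_{j=1}^n\frac1{1+t^2x_j^2}\cdot\sum_{j=1}^nx_j\ket j,\]
which is a multiple of $\ket x$ for every $t$. Keep one register for each $t\in\{1,\frac12,\frac14,\dots,1/\poly(n)\}$, all with the same seed. This takes $O(\log^2 n)$ space. After the stream, decode the registers and return the first that is accepted.

Since $1\le\|x\|_2\le\poly(n)$, some $t$ has $s=t^2\|x\|_2^2\in[1/4,1]$. For this $t$,
\[\|\phi_t\|^2\ge se^{-2s}\ge e^{-2}>1/8.\]
If every decoded vector were exactly $\phi_t$, the procedure would thus succeed with probability at least $e^{-2}$, and would then return exactly $\ket x$. Except with probability $O(\nu\log n)$ over the seed, each decoded vector is within $\nu$ of $\phi_t$. The real experiment, including its acceptance flags, is therefore within trace distance $O(\nu\log n)$ of the exact one. It succeeds with probability at least $1/8$, and conditioned on success its output is within $O(\nu\log n)$ of $\ket x$.

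Run $O(q+\log\frac1\delta)$ copies with independent seeds. By a Chernoff bound, at least $q$ succeed with probability $1-\delta$. Return the first $q$ outputs. Given which copies succeed, the outputs are independent, so the total error is $O(q\nu\log n)\le n^{-c}$ for suitable $\nu$.
\end{proof}

\subsection{A Matching Lower Bound}
We adapt the geometric weighting that Jowhari, Sa\u{g}lam, and Tardos~\cite{JST11} use for classical samplers. The information inequalities below can be found in~\cite{NC10}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:state}]
Let $L=\lfloor\log_4n\rfloor$ and $B=\lfloor n/(qL)\rfloor$, so that $\log B=\Omega(\log n)$. Reserve a block of $B$ coordinates for each $(l,j)\in[L]\times[q]$. Choose independent uniform $Z_{l,j}\in[B]$, and add $4^l$ to coordinate $Z_{l,j}$ of block $(l,j)$. Let $\mathsf M$ be the memory of the algorithm at this point.

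Fix $(l,j)$. Someone who holds $\mathsf M$ and knows the values $Z_{>l}$ at higher levels can delete those levels and finish the algorithm. The remaining vector has squared norm at most $\frac{16}{15}q\,16^l$. Measuring $q$ exact copies of its amplitude encoding therefore reveals $Z_{l,j}$, as the only outcome in block $(l,j)$, with probability at least $1-e^{-15/16}>0.6$. With the actual output, this happens with probability at least $\frac12(0.6-0.1)=\frac14$. By Fano's inequality and data processing,
\[I(Z_{l,j};\mathsf M,Z_{>l})\ge\tfrac14\log B-1.\]
Order the variables by decreasing $l$. They are independent, so the chain rule gives
\[I(Z;\mathsf M)\ge\sum_{l,j}I(Z_{l,j};\mathsf M,Z_{>l})=\Omega(q\log^2n).\]
Since $Z$ is classical, $I(Z;\mathsf M)$ is at most the number of qubits and bits in $\mathsf M$.
\end{proof}

\section{Labeling Occurrences by Their Profiles}\label{sec:label}
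We turn to constraint satisfaction. Each update to a constraint is treated as one update to each of its occurrences, so the variables own disjoint blocks of coordinates. Admissible vectors are now nonnegative. For an integer $w\ge0$, write
\[\ket{[w]}=\sum_{h=1}^w\ket h,\]
a vector of squared norm $w$. Our goal is a state in which $\ket o\ket{[w_o]}$ has coefficient nearly proportional to $f(p_{\var(o)})$, for a given continuous $f$. Unary stacks of this kind appear in~\cite{KPV24}, where they are built one insertion at a time.

\subsection{Unary Encoding via Cauchy Phases}
Consider a state with geometrically decaying amplitudes on the nonpositive integers. After a shift by $w$, its positive part is supported on $\{1,\dots,w\}$, and the rest is a multiple of the original state. In the Fourier basis the shift is a linear phase, whose angle has the wrapped Cauchy distribution.

\begin{lemma}[Unary site]\label{lem:unary}
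For a single coordinate $0\le w\le W\le\poly(n)$ and an explicit $s$ with $1/\poly(n)\le s\le O(1)$, the pair $(e^{-sw},\sqrt s\,e^{-sw}\ket{[w]})$ is realizable.
\end{lemma}
\begin{proof}
Let $\rho=e^{-s}$, and define
\[\mu(\vartheta)=\frac{1-\rho^2}{|1-\rho e^{-\ii\vartheta}|^2},\qquad
F(\vartheta)=\frac1{2\pi}\int_0^\vartheta\mu=\frac\vartheta{2\pi}+\frac1\pi\arctan\frac{\rho\sin\vartheta}{1-\rho\cos\vartheta}.\]
The functions $\mu$, $1/\mu$ and $|\mu'|$ are bounded by a fixed polynomial in $n$. Let $Q\ge4W$ be a power of two, to be taken polynomially large, and put $\vartheta_a=2\pi a/Q$. Let $T_a$ be an explicit integer within $1$ of $Q^2F(\vartheta_a)$, with $T_0=0$ and $T_Q=Q^2$. For $0\le a<Q$,
\[T_{a+1}-T_a=Q\mu(\vartheta_a)(1\pm\zeta),\qquad\zeta=\poly(n)/Q,\]
where the polynomial does not depend on $Q$. So the integer intervals $I_a=[T_a,T_{a+1})$ are nonempty and partition $\{0,\dots,Q^2-1\}$. Set $\theta(\omega)=\vartheta_a$ for $\omega\in I_a$. This function is explicit by binary search. Writing $\ket{I_a}$ for the uniform superposition on $I_a$, the final state is
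\[\psi_w=\sum_a\frac{\sqrt{|I_a|}}{Q}\,e^{\ii w\vartheta_a}\ket{I_a}.\]

The decoder first maps $\ket{I_a}$ to $\ket a$. To do so it computes $a$, subtracts $T_a$ from $\omega$, and reverses the bit-by-bit preparation of the uniform superposition on $\{0,\dots,|I_a|-1\}$. Next it multiplies $\ket a$ by the phase $|1-\rho e^{-\ii\vartheta_a}|/(1-\rho e^{-\ii\vartheta_a})$. The result is within $O(\zeta)$ of
\[\frac1{\sqrt Q}\sum_a\frac{\sqrt{1-\rho^2}\,e^{\ii w\vartheta_a}}{1-\rho e^{-\ii\vartheta_a}}\ket a
=\sqrt{1-\rho^2}\sum_{l\ge0}\rho^l\cdot\frac1{\sqrt Q}\sum_ae^{\ii(w-l)\vartheta_a}\ket a.\]
The terms with $l\ge Q/2$ have total norm at most $\rho^{Q/2}/(1-\rho)$. After an inverse Fourier transform modulo $Q$, the state is therefore within any desired inverse polynomial of
\[\Gamma_w=\sqrt{1-\rho^2}\sum_{w-Q/2<h\le w}\rho^{w-h}\ket h,\]
where residues are represented in $(-Q/2,Q/2]$.

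These operations are isometric on the span of the $\ket{I_a}$, which contains both $\psi_w$ and $\psi_0=\ket+$. Up to the same order of error, the overlap is thus $\langle\Gamma_0,\Gamma_w\rangle=\rho^w(1-\rho^{Q-2w})$, which is as close to $\rho^w$ as required.

Finally, damp $\ket h$ by $\rho^h\sqrt{s/(1-\rho^2)}$ if $1\le h\le W$, and by zero otherwise. This is allowed because $\rho^2s/(1-\rho^2)=s/(e^{2s}-1)\le1$. It sends $\Gamma_w$ to $\sqrt s\,\rho^w\ket{[w]}$.
\end{proof}

\subsection{Summing over Degree Scales}
Compressing unary sites will produce monomials in the quantities $e^{-d_{u,\tau}/D}$, for a scale $D$ of our choice. The next lemma recovers any continuous function of the profile from these monomials. Its error is bounded in total over all scales, so the polynomial does not depend on $n$.

\begin{lemma}[Scale decomposition]\label{lem:scales}
Let $f:\Sigma\to[-1,1]$ be continuous and let $\eps\in(0,1)$. There are a power of two $J$ and a polynomial $P(z)=\sum_{a\in[J]^T}c_az^a$ with rational coefficients such that the following holds. Let $M$ be a power of two, let $d\in\mathbb R_{\ge0}^T$ satisfy $1\le\|d\|_1\le M$, and put $z_D=(e^{-d_\tau/D})_{\tau\in[T]}$. Then, with $D$ ranging over $\{1,2,4,\dots,M\}$,
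\[\Big|\sum_DP(z_D)-f\big(d/\|d\|_1\big)\Big|\le\eps\qquad\text{and}\qquad\sum_D|P(z_D)|\le2.\]
\end{lemma}
\begin{proof}
Let $\varphi(t)=\max(0,1-|\log t|)$. Since $1\le\|d\|_1\le M$, we have $\sum_D\varphi(\|d\|_1/D)=1$. For $z\in[0,1]^T$ let $Z=\prod_\tau z_\tau$. If $e^{-2}<Z<e^{-1/2}$, put $\xi_\tau=-\ln z_\tau$ and
\[F(z)=f\big(\xi/\|\xi\|_1\big)\,\varphi(\|\xi\|_1).\]
Otherwise put $F(z)=0$. The function $F$ is continuous, because $\varphi$ vanishes at $1/2$ and at $2$. Moreover, $\sum_DF(z_D)=f(d/\|d\|_1)$ and $\sum_D|F(z_D)|\le1$.

As $F$ vanishes near $Z=0$ and near $Z=1$, the quotient $F/(Z(1-Z))$ extends continuously to $[0,1]^T$. By the Weierstrass theorem it is uniformly within $\eps$ of a rational polynomial $P_0$. Let $P=Z(1-Z)P_0$. Every variable has a positive exponent in every monomial of $P$, so $P$ has the required form. Also $|P-F|\le\eps Z(1-Z)$.

At the point $z_D$ we have $Z=Z_D:=e^{-\|d\|_1/D}$, and $Z_D^2=Z_{D/2}$. The errors therefore telescope:
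\[\sum_D|P(z_D)-F(z_D)|\le\eps\sum_D(Z_D-Z_{D/2})\le\eps.\]
Both claims follow.
\end{proof}

\subsection{The Labeled State}
Let $L=\Theta(\log n)$ be a power of two that exceeds $\log M$ for every value $M\le\poly(n)$ that we use.

\begin{lemma}[Labeled occurrences]\label{lem:label}
For every continuous $f:\Sigma\to[-1,1]$ and $\eps\in(0,1)$ there is a constant $\kappa>0$ with the following property. For each power of two $M\le\poly(n)$, there is a realizable pair with output
\[\frac\kappa{L\sqrt M}\sum_o\tilde f(\var(o))\,\ket o\ket{[w_o]}.\]
The real numbers $\tilde f(u)$ depend on the instance. If $m\le M$, then $|\tilde f(u)-f(p_u)|\le\eps$ for every $u$ with $d_u>0$.
\end{lemma}
\begin{proof}
Take $P$ and $J$ from Lemma~\ref{lem:scales} with error $\eps/2$. Let $C=\max(1,\max_a|c_a|)$, let $\eta\le\eps/(4Jk)$ be a power of $1/2$, and set $\kappa=\sqrt\eta/(CJ^T)$. For a variable $u$ and a scale $D\in\{1,2,4,\dots,M\}$, write
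\[z_{u,D}=(e^{-d_{u,\tau}/D})_{\tau\in[T]},\qquad N_u=\sum_{o:\,\var(o)=u}\ket o\ket{[w_o]}.\]

\emph{Step 1: compress the occurrences at a variable.} Fix $u$, $D$ and $a\in[J]^T$. Give each occurrence $o$ a unary site with $s=a_{\tau(o)}/D$, and damp its output by $a_{\tau(o)}^{-1/2}$. The sites with $\var(o)=u$ receive their updates and realize $(e^{-sw_o},D^{-1/2}e^{-sw_o}\ket{[w_o]})$. The other sites receive no updates and realize $(1,0)$. In Theorem~\ref{thm:compress}, the factor $e^{-sw_o}$ in the output of site $o$ completes the product of the other overlaps. We obtain the pair
\[\big(z_{u,D}^a,\ D^{-1/2}z_{u,D}^a\,N_u\big).\]

\emph{Step 2: form the polynomial.} Mix over $a\in[J]^T$ with coefficients $c_a/C$. The output is $(CJ^T\sqrt D)^{-1}P(z_{u,D})N_u$. The overlap is at least $e^{-Jd_u/D}\ge1-Jd_u/D$.

\emph{Step 3: dilute.} Apply dilution with $\lambda=\eta D/M$. The output becomes $\kappa M^{-1/2}P(z_{u,D})N_u$. The new overlap $\alpha_{u,D}\in[0,1]$ satisfies
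\[1-\alpha_{u,D}\le\lambda Jd_u/D=\eta Jd_u/M.\]

\emph{Step 4: compress the variables.} These pairs are uniformly realizable and read disjoint blocks. Apply Theorem~\ref{thm:compress} over $u\in[n]$. In the output we have $u=\var(o)$, so the register holding $u$ can be erased. This leaves
\[\frac\kappa{\sqrt M}\sum_uA_{u,D}\,P(z_{u,D})\,N_u,\qquad\text{where}\quad A_{u,D}=\prod_{u'\ne u}\alpha_{u',D}.\]
If $m\le M$, then $0\le1-A_{u,D}\le\sum_{u'}\eta Jd_{u'}/M\le\eta Jk\le\eps/4$.

\emph{Step 5: sum over scales.} Mix over $D$, adding members with coefficient zero to make their number $L$. The output has the stated form, with $\tilde f(u)=\sum_DA_{u,D}P(z_{u,D})$. If $m\le M$ and $d_u>0$, then $1\le d_u\le M$, and Lemma~\ref{lem:scales} gives
\[|\tilde f(u)-f(p_u)|\le\frac\eps2+\frac\eps4\sum_D|P(z_{u,D})|\le\eps.\qedhere\]
\end{proof}

\section{Estimation and End-to-End Correctness}
It remains to measure the labeled states, and to express the two rounding guarantees in terms of what we can measure.

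\subsection{Estimating Pair Statistics}
Fix a predicate, two positions $j,j'$ in it, possibly equal, and continuous functions $f,g:\Sigma\to[-1,1]$. Let $E$ be the set of constraints with this predicate. The associated \emph{pair statistic} is
\[\mathcal S=\sum_{e\in E:\,w_e>0}w_e\,f(p_{\var(e,j)})\,g(p_{\var(e,j')}).\]

\begin{theorem}[Pair statistics under deletions]\label{thm:pair}
Fix a pair statistic and a constant $\eps\in(0,1)$. Suppose we are given a power of two $M$ such that the final weights satisfy $m\le M\le4m$. Then $\mathcal S$ can be estimated to within $\eps m$, with probability $1-\delta$, in one pass over a turnstile stream. The algorithm uses $O(\log^3n\log\frac1\delta)$ space and $\polylog(n)\log\frac1\delta$ time per update.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:label} to $f$ and to $g$, and damp one output so that both have the same $\kappa$. In the first output keep only the occurrences $(e,j)$ with $e\in E$, and relabel them $\ket0\ket e$. In the second keep only the occurrences $(e,j')$ with $e\in E$, and relabel them $\ket1\ket e$. Mixing the two gives the output
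\[\phi=\frac\kappa{2L\sqrt M}\sum_{e\in E}\big(\tilde f_e\ket0+\tilde g_e\ket1\big)\ket e\ket{[w_e]},\]
where $\tilde f_e=\tilde f(\var(e,j))$ and $\tilde g_e=\tilde g(\var(e,j'))$. When $w_e>0$, both numbers have modulus at most $2$, and their product is within $3\eps$ of the corresponding product in $\mathcal S$.

Fix a seed for which the decoded vector is within $\nu=1/n$ of $\phi$. Run the decoder. If it rejects, let $Y=0$. Otherwise measure the Pauli operator $X$ on the first qubit, and let $Y\in\{\pm1\}$ be the outcome. Then
\[\E Y=\frac{\kappa^2}{2L^2M}\sum_{e\in E}w_e\tilde f_e\tilde g_e\pm O(\nu),\qquad
\E Y^2\le\frac{\kappa^2}{4L^2M}\cdot8m+O(\nu)\le\frac{3\kappa^2}{L^2}.\]

Keep $R$ copies of the register, all with the same seed. Given the seed, their outcomes are independent. Let $\widehat{\mathcal S}$ be their mean multiplied by $2L^2M/\kappa^2$. Then $|\E\widehat{\mathcal S}-\mathcal S|\le3\eps m+o(m)$, and
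\[\operatorname{Var}\widehat{\mathcal S}\le\frac{12L^2M^2}{\kappa^2R}\le\frac{192L^2m^2}{\kappa^2R}.\]
For a suitable $R=O(L^2)$, Chebyshev's inequality gives $|\widehat{\mathcal S}-\mathcal S|\le5\eps m$ with probability at least $0.9$. The seed is bad with probability at most $\nu$.

The registers occupy $O(R\log n)=O(\log^3n)$ qubits, and the seed and scratch space add $O(\log^2n)$. Rescale $\eps$ and take the median of $O(\log\frac1\delta)$ independent runs.
\end{proof}

\subsection{End-to-End Correctness}
The rounding rules in Theorems~\ref{thm:hsv} and~\ref{thm:ll} need not be continuous. We smooth them by perturbing the biases, an idea also used in~\cite{SSSV23,KPV24}. Here the perturbation occurs only in the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Theorem~\ref{thm:pair} in parallel for the $O(\log n)$ possible powers of two $M$, and maintain $m$ exactly in a counter. After the stream, use only the guess with $m\le M<2m$. If $m=0$, every pair statistic is zero. In this way any fixed linear combination of pair statistics can be estimated to within $\eps m$, for any constant $\eps$, in $O(\log^4n\log\frac1\delta)$ space.

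\emph{Directed cuts.} Let $\gamma=10^{-5}$, take $S$ from Theorem~\ref{thm:hsv}, and define
\[f(p)=\int_0^1S\Big(\frac{p+\gamma\xi}{1+\gamma}\Big)\,d\xi,\qquad
V=\sum_{(u,v)}w_{uv}\,f(p_u)\big(1-f(p_v)\big).\]
The function $f$ is continuous, so $V$ is a pair statistic. It is the expected weight of a random cut, so $V\le\OPT$.

For a lower bound, draw independent uniform $\xi_u\in[0,1]$. Give each vertex $u$ an edge of weight $\gamma\xi_ud_u$ to a new vertex, and an edge of weight $\gamma(1-\xi_u)d_u$ from another new vertex. The outgoing fraction at $u$ becomes $(p_u+\gamma\xi_u)/(1+\gamma)$. The added weight is $2\gamma m$, and the optimum does not decrease. Apply Theorem~\ref{thm:hsv} to the new graph and take expectations. The original edges contribute exactly $V$, so
\[V\ge0.4853\cdot\OPT-2\gamma m.\]
Estimate $V$ to within $\gamma m$ and subtract $\gamma m$. Since $m\le4\cdot\OPT$, the result is an approximation with ratio $0.4853-16\gamma>0.485$.

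\emph{Satisfiability.} Count the long clauses exactly, and feed only the short clauses to the sketch. The bias of a variable that occurs in a short clause is a ratio of linear functions of its profile, with a positive denominator. It is therefore a continuous function of the profile.

Let $\gamma=\sigma/(2C_0)$. Add independent uniform noise from $[-\gamma,\gamma]$ to each bias, clip the result to $[-1,1]$, and assign the interval that contains it. Theorem~\ref{thm:ll} applies to every outcome. With $m$ the total weight of all clauses, the expected score $V$ thus satisfies
\[0.7428\cdot\OPT+\sigma m/2\le V\le\OPT.\]
The probability that $u$ receives the interval $I$ is a continuous function $f_I(p_u)$. The variables in a clause are distinct, so a score term that depends on $u$ and $v$ has expectation $\sum_{I,I'}c_{I,I'}f_I(p_u)f_{I'}(p_v)$ for fixed coefficients $c_{I,I'}$. Terms that depend on fewer variables are covered by using the constant function $1$. Hence $V$ is the exactly known score of the long clauses plus a fixed linear combination of pair statistics. Estimate it to within $\sigma m/8$ and subtract $\sigma m/8$. Since $m\ge\OPT$, the ratio is at least $0.7428+\sigma/4$.

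\emph{Insertion-only streams.} Let $\gamma'\le1/4$ be a small positive constant, and let $m$ again denote the total weight fed to the sketch. Keep the guess $M$ only while the running total, including the current update, lies in $(\gamma'M,M]$. At any time $O(1)$ guesses are live, so the space is $O(\log^3n\log\frac1\delta)$.

At the end, the guess with $m\le M<2m$ is live. It has seen the whole stream except for a prefix of weight at most $\gamma'M\le2\gamma'm$. The weight $m'$ that it has seen satisfies $m'\le M\le4m'$, so Theorem~\ref{thm:pair} applies to the instance without that prefix. The optimum of this instance lies between $(1-8\gamma')\OPT$ and $\OPT$. The two ratios proved above are strictly larger than $0.485$ and $0.7428$, so a sufficiently small $\gamma'$ preserves both guarantees.
\end{proof}

\begin{thebibliography}{GKKRW07}
\small
\bibitem[AL14]{AL14} J.~M. Arrazola and N.~L\"utkenhaus. Quantum communication with coherent states and linear optics. \emph{Phys. Rev. A} 90, 2014.
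\bibitem[BDHT99]{BDHT99} H.~Buhrman, W.~van Dam, P.~H{\o}yer, and A.~Tapp. Multiparty quantum communication complexity. \emph{Phys. Rev. A} 60, 1999.
\bibitem[BDJ26]{BDJ26} A.~Bouland, M.~Ding, and S.~Jain. Exponential quantum space advantage in random data streams. arXiv:2610.03645.
\bibitem[Ben89]{Ben89} C.~H. Bennett. Time/space trade-offs for reversible computation. \emph{SIAM J. Comput.} 18(4), 1989.
\bibitem[BJK04]{BJK04} Z.~Bar-Yossef, T.~S. Jayram, and I.~Kerenidis. Exponential separation of quantum and classical one-way communication complexity. \emph{STOC}, 2004.
\bibitem[BV97]{BV97} E.~Bernstein and U.~Vazirani. Quantum complexity theory. \emph{SIAM J. Comput.} 26(5), 1997.
\bibitem[CG89]{CG89} B.~Chor and O.~Goldreich. On the power of two-point based sampling. \emph{J. Complexity} 5(1), 1989.
\bibitem[CGV20]{CGV20} C.-N. Chou, A.~Golovnev, and S.~Velusamy. Optimal streaming approximations for all Boolean Max-2CSPs and Max-$k$SAT. \emph{FOCS}, 2020.
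\bibitem[FJ15]{FJ15} U.~Feige and S.~Jozeph. Oblivious algorithms for the maximum directed cut problem. \emph{Algorithmica} 71(2), 2015.
\bibitem[GKKRW07]{GKKRW07} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz, and R.~de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. \emph{STOC}, 2007.
\bibitem[HSV24]{HSV24} S.~Hwang, N.~G. Singer, and S.~Velusamy. Oblivious algorithms for maximum directed cut: New upper and lower bounds. arXiv:2411.12976.
\bibitem[Ind06]{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM} 53(3), 2006.
\bibitem[JN14]{JN14} R.~Jain and A.~Nayak. The space complexity of recognizing well-parenthesized expressions in the streaming model: The index function revisited. \emph{IEEE Trans. Inf. Theory} 60(10), 2014.
\bibitem[JST11]{JST11} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. \emph{PODS}, 2011.
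\bibitem[JW18]{JW18} R.~Jayaram and D.~P. Woodruff. Perfect $L_p$ sampling in a data stream. \emph{FOCS}, 2018.
\bibitem[Kal21]{Kal21} J.~Kallaugher. A quantum advantage for a natural streaming problem. \emph{FOCS}, 2021.
\bibitem[KPV24]{KPV24} J.~Kallaugher, O.~Parekh, and N.~Voronova. Exponential quantum space advantage for approximating maximum directed cut in the streaming model. \emph{STOC}, 2024.
\bibitem[KPV25]{KPV25} J.~Kallaugher, O.~Parekh, and N.~Voronova. How to design a quantum streaming algorithm without knowing anything about quantum computing. \emph{SOSA}, 2025.
\bibitem[LG06]{LG06} F.~Le Gall. Exponential separation of quantum and classical online space complexity. \emph{SPAA}, 2006.
\bibitem[LL26]{LL26} J.~Lee and F.~Le Gall. Classical and quantum streaming approximation for Max-$k$SAT. arXiv:2612.47984.
\bibitem[NC10]{NC10} M.~A. Nielsen and I.~L. Chuang. \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2010.
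\bibitem[New91]{New91} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Inf. Process. Lett.} 39(2), 1991.
\bibitem[Nis92]{Nis92} N.~Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica} 12(4), 1992.
\bibitem[SSSV23]{SSSV23} R.~R. Saxena, N.~G. Singer, M.~Sudan, and S.~Velusamy. Improved streaming algorithms for maximum directed cut via smoothed snapshots. \emph{FOCS}, 2023.
\bibitem[vMW12]{vMW12} D.~van Melkebeek and T.~Watson. Time-space efficient simulations of quantum computations. \emph{Theory of Computing} 8, 2012.
\bibitem[WY26]{WY26} H.~Wang and G.~Yang. Exponential quantum space advantage for approximating Max-$k$SAT in the streaming setting. arXiv:2606.05366.
\bibitem[WZ26]{WZ26} D.~P. Woodruff and S.~Zhou. Fast perfect $L_2$ sampling. arXiv:2610.38860.
\bibitem[ZZN+26]{ZZN26} H.~Zhao, A.~Zlokapa, H.~Neven, R.~Babbush, J.~Preskill, J.~R. McClean, and H.-Y. Huang. Exponential quantum advantage in processing massive classical data. arXiv:2604.07639.
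\end{thebibliography}
\end{document}
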